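\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\ord}{ord}

\title{Where the sumset race ends: sums of products modulo $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    For a subset $A$ of $\Z_q=\Z/q\Z$ and a polynomial $F$ in $n$ variables, put
    \[F(A)=\{F(a_1,\ldots,a_n):a_1,\ldots,a_n\in A\},\]
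    and let $\ell A^k$ be the set of sums of $\ell$ products of $k$ elements of $A$.

    A line of work running from Haight to Kravitz~\cite{Kravitz} and Pebody~\cite{Pebody}
    shows that, barring a trivial obstruction, one linear form can take every value on $A$
    while another takes almost none. For instance, $A-A$ can be all of $\Z_q$ while $1000A$ has
    arbitrarily small density. Nathanson asked how far this extends to polynomials.

    We show that sums of products put a stop to it. For every modulus $q$,
    \[A-A=\Z_q\quad\Longrightarrow\quad 900A^2=\Z_q,\]
    which proves a conjecture of Mili\'cevi\'c~\cite{Milicevic}. Moreover, for every $n$
    there are $k$ and $\ell$ such that $\ell A^k=\Z_q$ whenever $F(A)=\Z_q$ for some polynomial $F$ in
    $n$ variables, whatever its degree and coefficients. This follows from a characterisation,
    uniform in $q$, of the sets that generate $\Z_q$ with boundedly many sums and products.

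    We also return to the real line, where Haight's problem began, and prove that $372A^2$ has non-empty
    interior for every Borel set $A$ whose difference set has positive measure.
\end{abstract}

\section{Introduction}\label{s:introduction}
Let $A$ and $B$ be non-empty subsets of a commutative ring. We write
\[A\pm B:=\{a\pm b:a\in A,\ b\in B\},\qquad AB:=\{ab:a\in A,\ b\in B\}.\]
The sum of $\ell$ copies of $A$ is $\ell A$, the product of $k$ copies is $A^k$, and $\ell A^k$ means
$\ell(A^k)$. The Cartesian power is written $A^{\times s}$ and the dilate $\{\lambda a:a\in A\}$ is
written $\lambda\cdot A$. If $F$ is a function of $n$ variables, then $F(A)$ is the image of
$A^{\times n}$ under $F$.

We use the abbreviations $[n]:=\{1,\ldots,n\}$, $\Z_q:=\Z/q\Z$, $e(t):=e^{2\pi it}$ and $e_q(z):=e(z/q)$.
The additive order of $\xi\in\Z_q$ is $\ord(\xi)$. If $\ord(\xi)=d$, then there is a unit $\xi'$ of $\Z_d$ with
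$e_q(\xi z)=e_d(\xi'z)$ for all $z$.

Haight~\cite{Haight} constructed a set $A\subseteq\R$ with $A-A=\R$ for which every $hA$ is null.
The modular form of this, due to Haight and Ruzsa~\cite{Ruzsa}, says that for all $h$ and $\epsilon>0$ there are
$q$ and $A\subseteq\Z_q$ with $A-A=\Z_q$ and $|hA|<\epsilon q$. Following further work of
Nathanson~\cite{NathansonHR,NathansonComparison}, Kravitz~\cite{Kravitz} and Pebody~\cite{Pebody}, we know exactly
which linear forms can be separated in this way. A linear form $\Phi$ \emph{dominates} a linear form $\Lambda$ if
some non-zero multiple of $\Lambda$ is obtained by replacing each variable of $\Phi$ with $0$ or with a variable of
$\Lambda$. Domination is an obvious obstruction, and there is no other.

\begin{theorem}[from Theorem 1.5 of~\cite{Pebody}]\label{t:linear}
    Let $\Lambda_1,\ldots,\Lambda_k,\Phi_1,\ldots,\Phi_\ell$ be non-zero linear forms with integer coefficients,
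    with no $\Phi_j$ dominating a $\Lambda_i$, and let $\epsilon>0$. Then there are arbitrarily large $q$ and sets
    $A\subseteq\Z_q$ for which every $\Lambda_i(A)$ equals $\Z_q$ and every $\Phi_j(A)$ has fewer than
    $\epsilon q$ elements.
\end{theorem}

Nathanson raised the corresponding question for polynomials (see~\cite[Section 1]{Milicevic}): given $F$ and $G$,
can one have $F(A)=\Z_q$ and $|G(A)|<\epsilon q$? Mili\'cevi\'c~\cite{Milicevic} showed that, for every $h$,
one can have $A-A=\Z_q$ and $|3A^2+hA|<\epsilon q$. He conjectured that such constructions must eventually fail.

\begin{conjecture}[Conjecture 1.8 of~\cite{Milicevic}]\label{conj}
    For some absolute constant $\ell$, every $A\subseteq\Z_q$ with $A-A=\Z_q$ satisfies $\ell A^2+\ell A=\Z_q$.
\end{conjecture}

As he points out, the case of prime $q$ follows from work of Glibichuk and Rudnev~\cite{GR}, which needs only
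$|A|>\sqrt q$. We prove the conjecture for all moduli, and without the linear term.

\begin{theorem}\label{t:main}
    Let $q$ be a positive integer. If $A\subseteq\Z_q$ satisfies $A-A=\Z_q$, then
    \[900A^2=\Z_q.\]
\end{theorem}

If longer products are allowed, then $x-y$ can be replaced by any polynomial at all. Only the number of variables
matters.

\begin{theorem}\label{t:universal}
    For every positive integer $n$ there are positive integers $k$ and $\ell$ with the following property. If $q$ is a
    positive integer, $A\subseteq\Z_q$, and $F(A)=\Z_q$ for some $F\in\Z_q[x_1,\ldots,x_n]$, then
    \[\ell A^k=\Z_q.\]
\end{theorem}

Thus there is a single polynomial $G$, homogeneous and with all coefficients equal to $1$, for which Nathanson's question
has a negative answer against every $F$ in $n$ variables.

We deduce Theorem~\ref{t:universal} from a description of all sets that have a large polynomial image. For $d\mid q$,
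a \emph{class of modulus $d$} in $\Z_q^s$ is a coset of $d\cdot\Z_q^s$. Define the \emph{$s$-content} of
$A\subseteq\Z_q$ by
\[c_s(A):=\min\Big\{\sum_i d_i^{-3}:A^{\times s}\text{ is covered by classes of moduli }d_1,d_2,\ldots\Big\}.\]
The class of modulus $1$ shows that $c_s(A)\le1$.

\begin{theorem}\label{t:content}
    For every positive integer $s$ there are positive integers $k$ and $\ell$ such that the following hold for all $q$
    and all non-empty $A\subseteq\Z_q$.
    \begin{enumerate}
        \item Every polynomial $F$ over $\Z_q$ in at most $s/3$ variables satisfies $|F(A)|\le c_s(A)^{1/3}q$.
        \item If $c_s(A)\ge\eta>0$, then $\ell A^k$ contains a coset of a subgroup whose index is bounded in terms
              of $s$ and $\eta$.
        \item If $c_s(A)=1$, then $\ell A^k=\Z_q$.
    \end{enumerate}
\end{theorem}

Since $\ell A^k$ is itself a polynomial image, parts 1 and 3 say that $A$ generates $\Z_q$ with boundedly many sums
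and products if and only if $c_s(A)=1$ for some bounded $s$. Parts 1 and 2 say that all polynomial images of $A$ in
boundedly many variables can be sparse for one reason only: the tuples from $A$ are trapped in a sparse system of
congruences.

The sum-product and bounded generation theorems of Bourgain~\cite{Bourgain}, Salehi Golsefidy~\cite{SG} and Tang and
Zhang~\cite{TZ} start from lower bounds on the sizes of reductions of $A$. Such hypotheses cannot give even positive density
(Proposition~\ref{p:size}). Nor does Bourgain's exponential sum estimate for general moduli apply directly, as it
requires a distribution that does not concentrate on residue classes. In the Haight--Ruzsa construction, every element
of $hA$ is divisible by one of a family of primes for which $\sum p^{-\gamma}$ is as small as we please, for any given
$\gamma>0$. Every distribution on $hA$ is therefore concentrated modulo one of these primes.

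We get round this by working with random tuples from $A$. For each modulus, some coordinate or combination of coordinates
is well spread, although which one it is depends on the modulus and on the tuple. We then use one quadratic form
that works in every case. For Theorem~\ref{t:main}, it is the following form in four pairs $u_j=(a_j,b_j)$:
\begin{equation}\label{e:Q}
    Q(u_1,u_2,u_3,u_4):=a_1a_2+a_3a_4+b_1b_3+b_2b_4+(a_1+b_1)(a_4+b_4)+(a_2+b_2)(a_3+b_3).
\end{equation}
Multiplied out, $Q$ is a sum of twelve monomials, each with coefficient $1$. Our main tool is an estimate for $Q$ that
assumes nothing about the pairs except that their differences are well distributed.

\begin{lemma}\label{l:key}
    Let $\xi$ be a unit of $\Z_d$. Let $(u_1,w_1),\ldots,(u_4,w_4)$ be independent random variables, where
    $u_j=(a_j,b_j)\in\Z_d^2$ and $w_j$ is a complex number with $|w_j|\le1$. Suppose that
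    $\Prob(a_j-b_j=z)\le K/d$ for all $j$ and all $z\in\Z_d$. Then
    \[\big|\E\,w_1w_2w_3w_4\,e_d(\xi Q(u_1,u_2,u_3,u_4))\big|\le K^4d^{-1/30}.\]
\end{lemma}

The saving in Lemma~\ref{l:key} comes from the sum-difference argument of Katz and Tao~\cite{KT}. Tuples with an unknown
well-spread coordinate are familiar from the theory of randomness extractors~\cite{BKSSW}, where Dvir and
Shpilka~\cite{DS} have also used the Katz--Tao inequalities. Passing to Cartesian powers is an idea from Edgar and
Miller's work on Borel subrings of $\R$~\cite{EM}. The proof of Theorem~\ref{t:main} is elementary, whereas
Theorems~\ref{t:universal} and~\ref{t:content} use Bourgain's estimate, which we quote as Theorem~\ref{t:bourgain}.

Lemma~\ref{l:key} also shows that Haight's real example has no analogue for sums of products.

\begin{theorem}\label{t:real}
    If $A\subseteq\R$ is a Borel set and $A-A$ has positive Lebesgue measure, then $372A^2$ has non-empty interior.
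\end{theorem}

Lemma~\ref{l:key} is proved in Section~\ref{s:key} and Theorem~\ref{t:main} in Section~\ref{s:covering}.
Section~\ref{s:polynomials} contains the proofs of Theorems~\ref{t:content} and~\ref{t:universal}, and
Section~\ref{s:reals} that of Theorem~\ref{t:real}. Section~\ref{s:examples} collects applications and examples,
including a determination of the quadratic forms for which Haight's phenomenon survives.

\section{Key estimate}\label{s:key}
For a pair $(a,b)$ of elements of an abelian group, put
\[\pi_1(a,b)=a,\qquad\pi_2(a,b)=b,\qquad\pi_3(a,b)=a+b.\]
Call a set of pairs \emph{separated} if the map $(a,b)\mapsto a-b$ is injective on it. Our first lemma is the argument
of~\cite[Section 3]{KT}, repeated so as to keep track of the three projections individually.

\begin{lemma}\label{l:KT}
    Let $W$ be a finite separated set and put $n_i=|\pi_i(W)|$. Then $|W|\le(n_1n_2n_3)^{5/8}$.
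\end{lemma}

\begin{proof}
    We may assume that $W$ is non-empty. Let $V$ be the set of triples $(a,b,b')$ with $(a,b),(a,b')\in W$. By the
    Cauchy--Schwarz inequality, $|V|\ge|W|^2/n_1$.

    Lemma 2.1 of~\cite{KT} states that, for any maps $f_i:V\to Y_i$ to finite sets, at least
    $|V|^4/(|Y_1||Y_2||Y_3|)$ quadruples $(v_0,v_1,v_2,v_3)$ satisfy $f_i(v_{i-1})=f_i(v_i)$ for $i=1,2,3$. With
    \[f_1(a,b,b')=(a+b,a+b'),\qquad f_2(a,b,b')=(b,b'),\qquad f_3(a,b,b')=(a+b,b'),\]
    we obtain at least $|V|^4/(n_2^3n_3^3)$ quadruples. Writing $v_i=(a_i,b_i,b_i')$, each of them satisfies
    \[a_3-b_3'=a_2+b_2-b_3-b_2'=a_2-b_3+b_1-b_1'=a_2-b_3+b_0-b_0'.\]
    As $W$ is separated, $(v_0,a_2,b_3)$ determines $(a_3,b_3')$, and hence $v_3$. It then determines $v_2$ through
    $f_3$, and $v_1$ through $f_2$ and $f_1$. So there are at most $|V|n_1n_2$ quadruples.

    Comparing the two counts gives $|V|^3\le n_1n_2^4n_3^3$, and so $|W|^6\le n_1^4n_2^4n_3^3$. Now multiply by the
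    trivial bounds $|W|\le n_1n_3$ and $|W|\le n_2n_3$.
\end{proof}

Any exponent below $2/3$ would do here. It lets us go beyond the square-root threshold in the classical bound for bilinear
exponential sums. We work in powers of $\Z_d$, so that a logarithmic loss can be removed afterwards.

\begin{lemma}\label{l:logloss}
    Let $\xi$ be a unit of $\Z_d$, let $R$ be the ring $\Z_d^m$, and put $N=d^m$ and
    $\chi(z)=e_d(\xi(z_1+\cdots+z_m))$. For $j\in[4]$, let $U_j\subseteq R\times R$ be separated and let $w_j$ be a
    function on $U_j$ with $|w_j|\le1$. Then
    \[\Big|\sum_{u_1\in U_1,\ldots,u_4\in U_4}\chi(Q(u_1,u_2,u_3,u_4))\prod_{j=1}^4w_j(u_j)\Big|
    \le2(1+\log_2N)^{12}N^{4-1/30}.\]
\end{lemma}

\begin{proof}
    The rows of the matrix $(\chi(xy))_{x,y\in R}$ are orthogonal and have length $N^{1/2}$, so
    \begin{equation}\label{e:bilinear}
        \Big|\sum_{x,y\in R}f(x)g(y)\chi(xy)\Big|\le N^{1/2}\|f\|_2\|g\|_2
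    \end{equation}
    for all complex functions $f$ and $g$ on $R$.

    Since $U_j$ is separated, $|U_j|\le N$. For $u\in U_j$ and $i\in[3]$, let $r_{j,i}(u)$ be the number of $u'\in U_j$
    with $\pi_i(u')=\pi_i(u)$. Partition $U_j$ into at most $(1+\log_2N)^3$ parts according to the three values
    $\lfloor\log_2r_{j,i}(u)\rfloor$. Choose a non-empty part $W_j$ for each $j$, and let $T$ be the sum restricted to
    $W_1\times\cdots\times W_4$. It is enough to show that $|T|\le2N^{4-1/30}$.

    There are numbers $M_{j,i}$ with $M_{j,i}\le r_{j,i}<2M_{j,i}$ on $W_j$. Every value of $\pi_i$ on $W_j$ is taken at
    least $M_{j,i}$ times on $U_j$, so $|\pi_i(W_j)|\le N/M_{j,i}$. By Lemma~\ref{l:KT},
    \begin{equation}\label{e:fibres}
        M_{j,1}M_{j,2}M_{j,3}\le N^3|W_j|^{-8/5}.
    \end{equation}

    In the complete graph on $[4]$, give the edges $12,34$ colour $1$, the edges $13,24$ colour $2$ and the edges $14,23$
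    colour $3$. Each vertex meets one edge of each colour. The form $Q$ is the sum over all edges $jj'$ of
    $\pi_i(u_j)\pi_i(u_{j'})$, where $i$ is the colour of $jj'$.

    Take an edge $jj'$ of colour $i$, and fix the pairs at the other two vertices. The summand then has the form
    \[\alpha(u_j)\beta(u_{j'})\chi(\pi_i(u_j)\pi_i(u_{j'}))\qquad\text{with }|\alpha|,|\beta|\le1.\]
    Let $f(x)$ be the sum of $\alpha(u)$ over all $u\in W_j$ with $\pi_i(u)=x$. Each such sum has fewer than $2M_{j,i}$
    terms, so $\|f\|_2^2\le2M_{j,i}|W_j|$. Define $g$ from $\beta$ in the same way. Applying~\eqref{e:bilinear} and
    summing over the two fixed pairs, we get
    \[|T|\le2N^{1/2}\left(\frac{M_{j,i}M_{j',i}}{|W_j||W_{j'}|}\right)^{1/2}|W_1||W_2||W_3||W_4|.\]

    Each $M_{j,i}$ occurs in exactly one of these six bounds. Taking their geometric mean and using~\eqref{e:fibres} gives
    \[|T|\le2N^{1/2}\prod_{j=1}^4(M_{j,1}M_{j,2}M_{j,3})^{1/12}|W_j|^{3/4}
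    \le2N^{3/2}\prod_{j=1}^4|W_j|^{37/60}\le2N^{119/30}.\qedhere\]
\end{proof}

The standard tensor power trick now removes the loss.

\begin{corollary}\label{c:noloss}
    When $m=1$, the sum in Lemma~\ref{l:logloss} has absolute value at most $d^{4-1/30}$.
\end{corollary}

\begin{proof}
    Call the sum $S$. For any $m$, the Cartesian powers $U_j^{\times m}$ are separated subsets of $\Z_d^m\times\Z_d^m$, and
    with the product weights the corresponding sum is $S^m$. Hence
    $|S|^m\le2(1+m\log_2d)^{12}d^{(4-1/30)m}$. Take $m$th roots and let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:key}]
    Put $p_j(z)=\Prob(a_j-b_j=z)$. Independently for every $j$ and every $z$ with $p_j(z)>0$, sample $(u_{j,z},w_{j,z})$
    from the distribution of $(u_j,w_j)$ conditioned on $a_j-b_j=z$. The expectation in the lemma is then the
    expectation of
    \[\sum_{z_1,\ldots,z_4}e_d\big(\xi Q(u_{1,z_1},\ldots,u_{4,z_4})\big)\prod_{j=1}^4p_j(z_j)w_{j,z_j}.\]
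    For every outcome, the sets $U_j=\{u_{j,z}:p_j(z)>0\}$ are separated and the weights $(d/K)p_j(z)w_{j,z}$ have absolute
    value at most $1$. By Corollary~\ref{c:noloss}, the displayed sum has absolute value at most
    $(K/d)^4d^{4-1/30}=K^4d^{-1/30}$.
\end{proof}

\section{From exponential sums to covering}\label{s:covering}
A cyclic group has at most $\varphi(d)$ elements of order $d$, where $\varphi$ is Euler's function. This makes a large
enough power saving summable over all characters, uniformly in $q$.

\begin{lemma}\label{l:coset}
    Let $Z$ be a random element of $\Z_q$ with $|\E\,e_q(\xi Z)|\le C\ord(\xi)^{-5/2}$ for all $\xi\in\Z_q$. Then the
    support of $Z$ contains a coset of a subgroup whose index is bounded in terms of $C$. If $C=1$, then the support
    is $\Z_q$.
\end{lemma}

\begin{proof}
    For any $D\mid q$ and $z\in\Z_q$, Fourier inversion gives
    \begin{equation}\label{e:inversion}
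        q\,\Prob(Z=z)=D\,\Prob(Z\equiv z\bmod D)+\sum_{\xi:\,\ord(\xi)\nmid D}e_q(-\xi z)\,\E\,e_q(\xi Z).
    \end{equation}
    There is a residue class modulo $D$ on which the first term is at least $1$. Take $M=\lceil4C^2\rceil$ and
    $D=\gcd(q,M!)$. Every $\xi$ in the sum has order greater than $M$, so the sum has absolute value at most
    $C\sum_{d>M}d^{-3/2}<2CM^{-1/2}\le1$. Thus $\Prob(Z=z)>0$ throughout that class.

    If $C=1$, take $D=1$ instead. The first term in~\eqref{e:inversion} is $1$, and the sum has absolute value at most
    \[\sum_{d\ge2}\varphi(d)d^{-5/2}=\frac{\zeta(3/2)}{\zeta(5/2)}-1<\frac{2.62}{1.34}-1<1.\qedhere\]
\end{proof}

Theorem~\ref{t:main} is the case $\eta=\lambda=1$, $g=h=0$ of the next result.

\begin{theorem}\label{t:robust}
    Let $\lambda$ be a non-zero integer, let $g,h:\Z_q\to\Z_q$ be any functions, and put $G(x,y)=\lambda xy+g(x)+h(y)$.
    Suppose that $A\subseteq\Z_q$ has $|A-A|\ge\eta q$, where $\eta>0$.

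    Then $900\,G(A)$ contains a coset of a subgroup whose index is bounded in terms of $\lambda$ and $\eta$. If
    $\eta=\lambda=1$, then $900\,G(A)=\Z_q$.
\end{theorem}

\begin{proof}
    For each $z\in A-A$, fix a pair $u(z)\in A\times A$ with difference $z$. Let $z_1,\ldots,z_4$ be independent and uniform
    in $A-A$, and put $u_j=u(z_j)$. For every $d\mid q$, the reductions of the $u_j$ modulo $d$ satisfy the hypothesis of
    Lemma~\ref{l:key} with $K=1/\eta$.

    Replace each of the twelve monomials $xy$ of $Q(u_1,u_2,u_3,u_4)$ by $G(x,y)$. This gives a random element of
    $12\,G(A)$ of the form
    \[Y=\lambda Q(u_1,u_2,u_3,u_4)+f_1(u_1)+\cdots+f_4(u_4).\]
    Given $\xi\in\Z_q$, apply Lemma~\ref{l:key} with $d=\ord(\lambda\xi)\ge\ord(\xi)/|\lambda|$ and
    $w_j=e_q(\xi f_j(u_j))$. We find that
    \[|\E\,e_q(\xi Y)|\le\eta^{-4}|\lambda|^{1/30}\ord(\xi)^{-1/30}.\]
    The sum of $75$ independent copies of $Y$ lies in $900\,G(A)$ and satisfies the hypothesis of Lemma~\ref{l:coset} with
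    $C=\eta^{-300}|\lambda|^{5/2}$.
\end{proof}

\section{Arbitrary polynomials}\label{s:polynomials}
The proof of Theorem~\ref{t:content} has three steps. From large content we get a well-spread random tuple, from the tuple we
get a single well-spread random element, and to that element we apply Bourgain's estimate. The first step is a version of
Frostman's lemma.

\begin{lemma}\label{l:frostman}
    If $c_s(A)\ge\eta>0$, then there is a random $\ba\in A^{\times s}$ that lies in each class of modulus $d$ with
    probability at most $2/(\eta d)$, for every $d\mid q$.
\end{lemma}

\begin{proof}
    Write $d(\Gamma)$ for the modulus of a class $\Gamma$. Let $v\ge1$ be the minimum of $\max_\Gamma d(\Gamma)\mu(\Gamma)$
    over all probability measures $\mu$ on $A^{\times s}$. We need to show that $v\le2/\eta$.

    By the minimax theorem, there is a probability distribution $p$ on the classes such that
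    \[\sum_{\Gamma\ni\ba}p(\Gamma)d(\Gamma)\ge v\qquad(\ba\in A^{\times s}).\]
    Each $\ba$ lies in exactly one class of each modulus, and $\sum_{d\ge1}1/(2d^2)<1$. So each $\ba\in A^{\times s}$ lies in a
    class with $p(\Gamma)d(\Gamma)\ge v/(2d(\Gamma)^2)$, that is, with $d(\Gamma)^{-3}\le2p(\Gamma)/v$. The classes with this
    property cover $A^{\times s}$, and therefore $\eta\le c_s(A)\le2/v$.
\end{proof}

The second step is the central one. As noted in the introduction, it would be false with a sumset $hA$ in place of a sum of
products.

\begin{lemma}\label{l:condense}
    For every $s$ there is $\gamma>0$ with the following property. If $A\subseteq\Z_q$ has $c_s(A)\ge\eta>0$, then there
    is a random $X\in s^{s+1}A^2$ such that
    \[\Prob(X\equiv z\bmod d)\le Cd^{-\gamma}\qquad(d\mid q,\ z\in\Z_d),\]
    where $C$ depends only on $s$ and $\eta$.
\end{lemma}

\begin{proof}
    Let $\mathcal F$ be the set of functions $[s]\to[s]$, let $V$ be the disjoint union of $[s]$ and $\mathcal F$, and put
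    $N=|V|$. For $v\in V$, let $\ba^{(v)}=(a^{(v)}_1,\ldots,a^{(v)}_s)$ be independent copies of the tuple from
    Lemma~\ref{l:frostman}. Define
    \[X=\sum_{i\in[s]}\sum_{f\in\mathcal F}a^{(i)}_{f(i)}\,a^{(f)}_i\in s^{s+1}A^2.\]

    Fix $d\mid q$ and $z$, and put $\rho=\Prob(X\equiv z\bmod d)$. Take two independent copies of each tuple $\ba^{(v)}$, and
    let $\Delta^{(v)}$ be their difference. There are $2^N$ ways to evaluate $X$, using one of the two copies for each $v$. Let
    $\mathcal E$ be the event that all $2^N$ values are congruent to $z$ modulo $d$. Applying the Cauchy--Schwarz inequality once
    for each $v$, as in the usual box norm inequality, gives
    \[\Prob(\mathcal E)\ge\rho^{2^N}.\]

    Suppose that $\mathcal E$ holds. Given $i\in[s]$ and $f\in\mathcal F$, fix the choice of copy at every other element of $V$,
    and take the alternating sum of $X$ over the four choices at $i$ and $f$. Only one monomial of $X$ involves both $\ba^{(i)}$
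    and $\ba^{(f)}$, and all the others cancel. Hence
    \begin{equation}\label{e:zero}
        \Delta^{(i)}_{f(i)}\,\Delta^{(f)}_i\equiv0\pmod d\qquad(i\in[s],\ f\in\mathcal F).
    \end{equation}

    Put $g_v=\gcd(d,\Delta^{(v)}_1,\ldots,\Delta^{(v)}_s)$. We claim that $d$ divides $\prod_vg_v$. Let $p^r$ be a prime power
    dividing $d$. For each $v\in V$, choose a coordinate $\kappa(v)\in[s]$ with
    \[\gcd\big(p^r,\Delta^{(v)}_{\kappa(v)}\big)=\gcd(p^r,g_v).\]
    Let $f\in\mathcal F$ be the restriction of $\kappa$ to $[s]$, and let $i=\kappa(f)$. Then~\eqref{e:zero} says that $p^r$
    divides $\Delta^{(i)}_{\kappa(i)}\Delta^{(f)}_{\kappa(f)}$. It follows that $p^r$ divides $g_ig_f$, which proves the claim.

    So whenever $\mathcal E$ holds, there are $v\in V$ and a divisor $g\ge d^{1/N}$ of $d$ such that the two copies of
    $\ba^{(v)}$ agree modulo $g$. For given $v$ and $g$, this has probability at most $2/(\eta g)$. If $\tau(d)$ is the number of
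    divisors of $d$, we conclude that
    \[\rho^{2^N}\le\frac{2N\tau(d)}{\eta\,d^{1/N}}.\]
    As $\tau(d)=O_N(d^{1/(2N)})$, the lemma holds with $\gamma=1/(2^{N+1}N)$.
\end{proof}

For the third step we quote the following deep result, in which the modulus is arbitrary.

\begin{theorem}[Theorem 2 of~\cite{Bourgain}]\label{t:bourgain}
    For every $\gamma>0$ there are $\epsilon,\delta\in(0,1)$, a positive integer $r$ and a constant $C_0$ with the following
    property. Let $d$ be a positive integer and let $B_1,\ldots,B_r\subseteq\Z_d$. Suppose that
    \[|B_i\cap(z+d'\cdot\Z_d)|<(d')^{-\gamma}|B_i|\]
    for all $i\in[r]$, all $z\in\Z_d$ and all divisors $d'>d^\epsilon$ of $d$. Then for every unit $\xi$ of $\Z_d$,
    \[\Big|\sum_{x_1\in B_1,\ldots,x_r\in B_r}e_d(\xi x_1\cdots x_r)\Big|\le C_0d^{-\delta}|B_1|\cdots|B_r|.\]
\end{theorem}

A decomposition into level sets transfers this from sets to random variables.

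\begin{corollary}\label{c:bourgain}
    For every $\gamma>0$ there are $\sigma>0$ and a positive integer $r$ with the following property. Let $X$ be a random element
    of $\Z_q$ with $\Prob(X\equiv z\bmod d)\le Cd^{-\gamma}$ for all $d\mid q$ and all $z$, and let $X_1,\ldots,X_r$ be
    independent copies of $X$. Then
    \[|\E\,e_q(\xi X_1\cdots X_r)|\le C'\ord(\xi)^{-\sigma}\qquad(\xi\in\Z_q),\]
    where $C'$ depends only on $\gamma$ and $C$.
\end{corollary}

\begin{proof}
    Take $\epsilon,\delta,r,C_0$ from Theorem~\ref{t:bourgain} applied with $\gamma/2$, and put $\beta=\gamma\epsilon/4$. Let
    $d=\ord(\xi)$. We may assume that $d^\beta>C$, since bounded values of $d$ can be absorbed into $C'$.

    Let $\nu$ be the distribution of $X$ modulo $d$, and put $B_t=\{x\in\Z_d:\nu(x)>t\}$. Then
    $\nu=\int_0^1 1_{B_t}\,\mathrm dt$ and $\int_0^1|B_t|\,\mathrm dt=1$. Call $t\in(0,1)$ \emph{good} if
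    $t|B_t|\ge d^{-\beta}$. Splitting the range at $t=d^{-2}$, we see that
    \[\int_{t\text{ not good}}|B_t|\,\mathrm dt\le d^{-1}+2d^{-\beta}\log d.\]
    If $t$ is good and $d'>d^\epsilon$ divides $d$, then
    \[\frac{|B_t\cap(z+d'\cdot\Z_d)|}{|B_t|}\le\frac{\nu(z+d'\cdot\Z_d)}{t|B_t|}<d^{2\beta}(d')^{-\gamma}<(d')^{-\gamma/2}.\]

    The expectation we want is the integral, over $(t_1,\ldots,t_r)\in(0,1)^r$, of an exponential sum over
    $B_{t_1}\times\cdots\times B_{t_r}$. Use Theorem~\ref{t:bourgain} when every $t_i$ is good, and the trivial bound otherwise.
    This gives the upper bound
    \[C_0d^{-\delta}+r(d^{-1}+2d^{-\beta}\log d),\]
    so we may take $\sigma=\min(\delta,\beta/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:content}]
    For part 1, let $F$ have $n\le s/3$ variables. Applying $F$ to three disjoint blocks of $n$ coordinates defines a map
    $\Z_q^s\to\Z_q^3$. It sends $A^{\times s}$ onto $F(A)^{\times3}$, and it sends each class of modulus $d$ into a class of
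    modulus $d$, which has $(q/d)^3$ elements. Hence $|F(A)|^3\le c_s(A)q^3$.

    For part 2, take $\gamma$ and $X$ from Lemma~\ref{l:condense}, and then $\sigma$ and $r$ from Corollary~\ref{c:bourgain}.
    Let $Z$ be the sum of $m=\lceil5/(2\sigma)\rceil$ independent copies of $X_1\cdots X_r$. Then $Z$ lies in $\ell_0A^k$, where
    $k=2r$ and $\ell_0=ms^{(s+1)r}$ depend only on $s$. Also $Z$ satisfies the hypothesis of Lemma~\ref{l:coset} with a constant
    depending only on $s$ and $\eta$. So $\ell_0A^k$ contains a coset of a subgroup of index at most some integer $D(s,\eta)$.
    The same is then true of $\ell A^k$, where we set $\ell=\ell_0+D(s,1)$.

    For part 3, suppose that $c_s(A)=1$. We know that $\ell_0A^k$ contains a residue class modulo $D$, for some $D\mid q$ with
    $D\le D(s,1)$. Let $B$ be the image of $A^k$ in $\Z_D$. It is enough to show that the sum of $D$ copies of $B$ is $\Z_D$.

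    Let $p$ be a prime dividing $D$. If $A$ lay in a single residue class modulo $p$, we would have $c_s(A)\le p^{-3}$. So there
    are $a,a'\in A$ with $a\not\equiv a'$ and $a\not\equiv0$ modulo $p$, and then $a^k\not\equiv a^{k-1}a'$. As this holds for
    each such $p$, the set $B-B$ generates the group $\Z_D$. Now if $S\subseteq\Z_D$ is non-empty and $|S+B|=|S|$, then $S$ is
    invariant under translation by $B-B$, and so $S=\Z_D$. Thus the iterated sumsets of $B$ grow strictly until they fill $\Z_D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:universal}]
    Apply Theorem~\ref{t:content} with $s=3n$. If $F(A)=\Z_q$, then part 1 gives $c_s(A)=1$, and part 3 gives $\ell A^k=\Z_q$.
\end{proof}

\section{From finite cyclic groups to the reals}\label{s:reals}
The weights in Lemma~\ref{l:key} can absorb the errors caused by rounding real numbers to integers.

\begin{proof}[Proof of Theorem~\ref{t:real}]
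    Intersecting $A$ with a long interval, we may assume that $A\subseteq[-L,L]$ for some $L\ge1$. The set $A-A$ is analytic,
    hence measurable. By the Jankov--von Neumann selection theorem~\cite[Theorem 18.1]{Kechris}, there is a Lebesgue measurable map
    $z\mapsto u(z)=(a(z),b(z))$ from $A-A$ to $A\times A$ with $a(z)-b(z)=z$.

    Let $z$ be uniform in $A-A$. By inner regularity, some compact $A'\subseteq A$ contains both $a(z)$ and $b(z)$ with positive
    probability, and then $A'-A'$ has positive measure. Replacing $A$ by $A'$ and choosing the map $u$ afresh, we may assume that
    $A$ is compact. Let $\mu>0$ be the measure of $A-A$.

    Take $z_1,\ldots,z_4$ independent and uniform in $A-A$, and put $u_j=u(z_j)$ and $\mathbf u=(u_1,\ldots,u_4)$. We claim that
    \begin{equation}\label{e:decay}
        |\E\,e(\xi Q(\mathbf u))|=O_{L,\mu}(|\xi|^{-1/30})\qquad(\xi\in\R,\ |\xi|\ge1).
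    \end{equation}
    By symmetry we may assume that $\xi\ge1$. Put $d=\lfloor\xi\rfloor$ and write $du_j=n_j+\theta_j$, with $n_j\in\Z^2$ and
    $\theta_j\in[0,1)^2$. Let $B$ be the bilinear form with $Q(\mathbf x+\mathbf y)=Q(\mathbf x)+B(\mathbf x,\mathbf y)+Q(\mathbf y)$.
    Then
    \[\xi Q(\mathbf u)=\frac{Q(\mathbf n)}d+\Psi,\qquad\text{where }
    \Psi=(\xi-d)Q(\mathbf u)+B(\mathbf u,\boldsymbol\theta)-\frac{Q(\boldsymbol\theta)}d.\]
    Here $\Psi$ is a sum of $48$ quadratic monomials in the coordinates of $\mathbf u$ and $\boldsymbol\theta$, with coefficients of
    absolute value at most $1$. Each coordinate is a function of a single $u_j$ and is bounded by $L$. The exponential series
    therefore expresses $e(\Psi)$ as a linear combination of products $w_1(u_1)\cdots w_4(u_4)$ with $|w_j|\le1$, in which the
    absolute values of the coefficients sum to at most $\exp(96\pi L^2)$.

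    The difference of the two coordinates of $n_j$ is an integer within $1$ of $dz_j$. It takes each value with probability at most
    $2/(\mu d)$, and it takes at most $4L+3$ values in each residue class modulo $d$. So Lemma~\ref{l:key} applies to the reductions
    of the $n_j$ modulo $d$, with $K=2(4L+3)/\mu$. Using it on each product in the expansion proves~\eqref{e:decay}.

    By~\eqref{e:decay}, the sum of $31$ independent copies of $Q(\mathbf u)$ has an integrable characteristic function, and hence
    a continuous density. This sum takes its values in the compact set $372A^2$, which must therefore contain the non-empty open set
    on which the density is positive.
\end{proof}

\section{Examples}\label{s:examples}
We begin with an explicit form of Theorem~\ref{t:universal} for a fixed homogeneous polynomial. The case $r=1$ covers all the
dilate sums of~\cite{Kravitz,Pebody}, and shows that no $\Phi_j$ in Theorem~\ref{t:linear} can be replaced by a sufficiently long
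sum $x_1x_2+x_3x_4+\cdots$.

\begin{corollary}\label{c:forms}
    Let $F$ be a homogeneous polynomial of degree $r\ge1$ with integer coefficients whose absolute values sum to $w\ge1$. If
    $F(A)=\Z_q$, then $900w^2A^{2r}=\Z_q$.
\end{corollary}

\begin{proof}
    Put $B=wA^r$. Separating the positive and negative coefficients shows that $B-B$ contains a translate of $F(A)$. By
    Theorem~\ref{t:main}, $900B^2=\Z_q$, and $B^2\subseteq w^2A^{2r}$.
\end{proof}

Next we find the quadratic forms for which the Haight--Ruzsa theorem remains true.

\begin{corollary}\label{c:quadratic}
    For a quadratic form $G$ with integer coefficients, the following are equivalent:
    \begin{enumerate}
        \item $G$ has no term $x_ix_j$ with $i\ne j$.
        \item For all $\ell$ and $\epsilon>0$, there are $q$ and $A\subseteq\Z_q$ with $A-A=\Z_q$ and $|\ell\,G(A)|<\epsilon q$.
    \end{enumerate}
\end{corollary}

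\begin{proof}
    Suppose that $G$ has a term $\lambda x_ix_j$ with $i\ne j$ and $\lambda\ne0$, and that $A-A=\Z_q$. Setting the other variables
    equal to a fixed element of $A$ leaves a function of the form $\lambda xy+g(x)+h(y)$. By Theorem~\ref{t:robust}, the density of
    $900\,G(A)$ is bounded below in terms of $\lambda$, so condition 2 fails.

    Suppose instead that $G=\sum_i\lambda_ix_i^2$, and put $w=\sum_i|\lambda_i|$. For an odd prime $p$, let $q=p^2$ and
    \[A=\big\{a\in\Z_q:a^2\in\{0,1,\ldots,p-1\}\big\}.\]
    This set contains all multiples of $p$, and by Hensel's lemma it meets every residue class modulo $p$. Hence $A-A=\Z_q$. On the
    other hand $|\ell\,G(A)|\le2\ell wp+1$, which is less than $\epsilon q$ when $p$ is large.
\end{proof}

In higher degrees a mixed term is not enough. For a prime $p>3$, the set of $a\in\Z_{p^3}$ with $a^3\in\{0,\ldots,p-1\}$ has
$A-A=\Z_{p^3}$ for the same reason, while $G=x^3y^3$ satisfies $|\ell\,G(A)|\le\ell p^2$.

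Haight's set generates a null additive semigroup of reals whose difference set is $\R$. No Borel semiring behaves like this.

\begin{corollary}\label{c:semiring}
    Let $S\subseteq\R$ be a Borel set closed under addition and multiplication. If $S-S$ has positive measure, then $S$ contains a
    half-line.
\end{corollary}

\begin{proof}
    By Theorem~\ref{t:real}, $S$ contains an open interval $I$, which we may take not to contain $0$. Then $I^2$ is an interval of
    positive numbers, and the sets $\ell I^2\subseteq S$ together cover a half-line.
\end{proof}

The last example shows that content cannot be replaced in Theorem~\ref{t:content} by a power lower bound on the sizes of the
reductions of $A$.

\begin{proposition}\label{p:size}
    For every $n$ and $\epsilon\in(0,1)$, there are $q$ and $A\subseteq\Z_q$ such that $A$ occupies at least $d^{1-\epsilon}$
    residue classes modulo each divisor $d$ of $q$, but $|F(A)|<\epsilon q$ for every polynomial $F$ in $n$ variables.
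\end{proposition}

\begin{proof}
    Fix an integer $r\ge n/\epsilon$. Choose distinct primes $p_S$, indexed by the $n$-element subsets $S$ of $[r]$, with
    $\sum_S1/p_S<\epsilon$, and let $q$ be their product. Let $A_i\subseteq\Z_q$ consist of the multiples of $\prod_{S\ni i}p_S$, and
    put $A=A_1\cup\cdots\cup A_r$.

    The number of classes modulo $d$ occupied by $A_i$ is the product of those $p_S\mid d$ with $i\notin S$. The geometric mean of
    these numbers over $i\in[r]$ is $d^{1-n/r}\ge d^{1-\epsilon}$. However, any $n$ elements of $A$ are divisible by a common $p_S$,
    so every element of $F(A)$ is congruent to $F(0,\ldots,0)$ modulo some $p_S$.
\end{proof}

We have not found the best constants. By~\cite{Milicevic}, the number $900$ in Theorem~\ref{t:main} cannot be lowered to $3$. In
Theorem~\ref{t:universal} one needs $k\ge n$, as is seen by taking $q=m^n$, $A=\{0,\ldots,m-1\}$ and $F=\sum_im^{i-1}x_i$ with $m$
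large. We also do not know whether Theorem~\ref{t:main} holds, with some absolute constant, in every finite commutative ring.

\section*{AI}
This paper was written by an AI model.

\end{document}
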